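\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\env}{\mathsf{e}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title{Diffusion-induced chaos in the Rosenzweig-MacArthur model.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the diffusive Rosenzweig-MacArthur predator-prey model with constant coefficients and no-flux boundary conditions. Chaos in this model has been known from simulations since the 1990s, and we prove that it occurs. For a habitat of any shape and dimension, and any ratio $\eps\ne1$ of prey to predator diffusivity larger than $3-2\sqrt2$, we find an open set of parameters with positive topological entropy. If the first nonzero Neumann eigenvalue is simple, as it is on an interval, there is also a H\'enon-like strange attractor with an observable SRB measure, for a set of predator mortalities of positive measure. The chaotic solutions stay close to the coexistence state, although at the same parameter values the well-mixed model drives the prey to exponentially small densities. Thus spatial structure alone can avert the paradox of enrichment. The proof follows solutions along a canard. Unequal diffusion amplifies the first spatial mode, and that mode feeds back on the length of the canard. The resulting Poincar\'e map has an explicit limit, which renormalizes to the quadratic family. No computer assistance is used.
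\end{abstract}
\maketitle

\section{The Rosenzweig-MacArthur model}\label{s:intro}

The model of Rosenzweig and MacArthur \cite{RM} describes a logistically growing prey and a predator whose consumption saturates. In nondimensional variables it reads
\begin{equation}\label{ode}
u_t=\frac1\delta\Big(u(\beta-u)-\frac{uw}{1+u}\Big),\qquad w_t=\frac{w(u-\alpha)}{\eta+u}.
\end{equation}
Here $u$ and $w$ are the densities of the prey and the predator, $\beta$ is the carrying capacity, and $\delta$ is the ratio of the two time scales. The mortality of the predator is measured by $\alpha$, the prey density at which it breaks even. The constant $\eta$ is the half-saturation constant of its growth, and $\eta=1$ is the classical case. For $\beta>1$ the prey nullcline $w=\Gamma(u):=(\beta-u)(1+u)$ has its vertex at
\[
u_*=(\beta-1)/2,\qquad w_*=(\beta+1)^2/4 .
\]
The coexistence state $(\alpha,\Gamma(\alpha))$ is unstable when $\alpha<u_*$. The populations then oscillate, and the prey may fall to extremely low densities. This is the paradox of enrichment \cite{Ros}.

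A planar system cannot be chaotic. We study the diffusive version
\begin{equation}\label{pde}
\begin{split}
u_t&=\eps\Delta u+\frac1\delta\Big(u(\beta-u)-\frac{uw}{1+u}\Big),\\
w_t&=\Delta w+\frac{w(u-\alpha)}{\eta+u},
\end{split}
\end{equation}
on a habitat $L\Omega$, with homogeneous Neumann conditions. Here $\Omega\subset\R^n$, $n\ge1$, is bounded, connected and smooth, and $L>0$ is the size of the habitat.

The rigorous theory of \eqref{pde} deals with regular solutions. Fronts and wave trains were constructed in \cite{Dunbar,HLR,DLM}, and periodic and stationary patterns on an interval in \cite{YWS}. Ghazaryan, Lafortune, Latushkin and Manukian \cite{GLLM}, whose form of the equations we use, proved the stability of invasion fronts for $\beta=1$ and $\eps\ll\delta\ll1$. In that case the front leaves a stable coexistence state behind it.

When the coexistence state is unstable, simulations show something quite different. Sherratt, Lewis and Fowler \cite{SLF} found irregular oscillations in the wake of predator invasions, and argued that these are a form of chaos. Pascual \cite{Pascual} had observed diffusion-induced chaos along an environmental gradient. It has since been seen in many computations in homogeneous habitats; see the review \cite{MPTML}. Jansen \cite{Jansen}, for two patches, and Petrovskii, Li and Malchow \cite{PLM}, for a continuous habitat, observed that irregular spatial dynamics keeps the populations away from extinction. They proposed this as a resolution of the paradox of enrichment.

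We are not aware of a proof that \eqref{pde} has any chaotic solutions. The closest rigorous results concern other equations. Predator-prey ODEs with periodic coefficients have horseshoes \cite{LMZ}, and periodically kicked parabolic systems have strange attractors \cite{LWY}. Among autonomous equations with constant coefficients, there is a computer-assisted horseshoe for the Kuramoto-Sivashinsky equation \cite{WZ}, and space-time chaos for a perturbed Ginzburg-Landau equation \cite{TZ}.

In this paper we prove that \eqref{pde} has horseshoes and strange attractors, and that they protect the prey from the crashes of \eqref{ode}. The result, Theorem \ref{T:main}, holds for every $\beta>1$ and $\eta>0$, every $\eps>3-2\sqrt2\approx0.17$ other than $1$, and all small $\delta$, with suitable $\alpha$ and $L$. The mechanism is not a Turing instability: diffusion never destabilizes a stable coexistence state of \eqref{pde}. It relies on canards, that is, orbits which follow a repelling slow manifold \cite{BCDD,KS}. Canards are known to affect the synchrony of coupled oscillators \cite{EW}, and to produce strange attractors under periodic forcing \cite{GWY}. Here the forcing is replaced by a feedback between the spatial mean and the first spatial mode.

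In Section \ref{s:canard} we rescale the system and construct the canard. In Section \ref{s:lin} we study the linearization about it. Section \ref{s:form} contains the main theorem and the formula for the limiting Poincar\'e map. The formula is proved in Sections \ref{s:slow} and \ref{s:jump}, which treat the slow and the fast part of an oscillation. The limiting map is renormalized in Section \ref{s:limit}, and the proof is completed in Section \ref{s:chaos}.

\section{The existence of a canard}\label{s:canard}

Throughout the paper we fix
\begin{equation}\label{par}
\beta>1,\qquad \eta>0,\qquad \eps>3-2\sqrt2,\qquad \eps\neq1 .
\end{equation}
After dilating $\Omega$, we may assume that its first nonzero Neumann eigenvalue is $1$. We denote by $\Pi$ the orthogonal projection onto the corresponding eigenspace, by $\av\cdot$ the mean over $\Omega$, and by $\|\cdot\|$ the supremum norm. The phase space is $C(\overline\Omega)^2$, on which the diffusion operator generates an analytic semigroup \cite{Stewart}. Let
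\[
p(u)=\frac u{1+u},\qquad p_1=\frac{p'(u_*)}{p(u_*)},\qquad g_1=\frac1{\eta+u_*},\qquad k=p_1+g_1>0 .
\]

We fix a constant $\sigma>0$, to be chosen in Section \ref{s:chaos}. We replace $\delta,L,\alpha$ by new parameters $h,d,a$, defined by
\begin{equation}\label{scale}
\delta=\frac{p(u_*)\sigma^2h^3}{w_*g_1},\qquad L^2=\frac{\sigma h^2}{w_*g_1d},\qquad \alpha=u_*-\rho a,\qquad\text{where }\rho=\sigma h .
\end{equation}
Put $u=u_*+\rho U$, $w=w_*+\rho^2W$, $\tau=p(u_*)\rho t/\delta$, and divide the space variable by $L$. Then \eqref{pde} becomes the following system on $\Omega$:
\begin{equation}\label{sys}
\begin{split}
U_\tau&=\eps d\,\Delta U-P(U)(U^2+W),\\
W_\tau&=d\,\Delta W+hG(U,W)(U+a),
\end{split}
\end{equation}
where
\[
P=\frac{p(u_*+\rho U)}{p(u_*)}=1+\rho p_1U+O(h^2),\qquad G=\frac{1+\rho^2W/w_*}{1+\rho g_1U}=1-\rho g_1U+O(h^2).
\]

All asymptotic notation refers to $h\to0$, and $c,C$ denote positive constants independent of $h$. We write $O(h^\infty)$ for a quantity that is $O(h^j)$ for every $j$, and call $O(e^{-c/h})$ exponentially small.

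We need the canard in a complex domain. The construction by descending paths is classical \cite{BFSW}.

\begin{Lemma}\label{L:canard}
For small $h$ there are a real number $a_0=\sigma kh^2/4+O(h^3)$ and holomorphic functions on $|U|<1$, real on the real axis,
\[
Y(U)=-U^2+h/2+O(h^2),\qquad v(U)=1-\rho g_1U+O(h^2),
\]
with the following property. For $a=a_0$ the curve $W=Y(U)$ is invariant under the reaction terms of \eqref{sys}, and $U_\tau=-hv(U)/2$ on it.
\end{Lemma}

\begin{proof}
Put $Y=-U^2+hV/2$ and $v=PV$. Invariance means that
\[
hV'=4U-\frac{4G(U,Y)(U+a)}{PV}.
\]
Let $V_0=G(U,-U^2)/P=1-\rho kU+O(h^2)$. Write $V=V_0+m$ and $a=\sigma kh^2/4+h^3b$. As long as $|m|\le h$ and $|b|\le1/h$, the equation takes the form
\[
hm'=(4U+O(h))\,m-h^3(4b+O(1)),
\]
with constants independent of $b$.

Let $m_\pm$ be the solution with $m_\pm(\pm1)=0$. The function $\operatorname{Re}U^2$ is nonincreasing along every segment from $\pm1$ to a point of the half-disc $|U|\le1$, $\pm\operatorname{Re}U\ge0$. By variation of constants, $m_\pm$ exists on that half-disc and is $O(h^2)$ for bounded $b$. Integrating along the real axis gives
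\[
m_+(0)-m_-(0)=h^2\int_{-1}^1e^{-2U^2/h+O(1)}(4b+O(1))\,dU .
\]
This changes sign as $b$ crosses a large fixed interval, so it vanishes for some bounded $b$. For that $b$ the two solutions continue each other analytically.
\end{proof}

We now separate a solution of \eqref{sys} into its mean $(\bar U,\bar W)$ and its fluctuation
\[
\zeta=(\xi,\omega)=(U-\bar U,\,W-\bar W).
\]
The mean satisfies the reaction equations with additional terms $N_1=-\av{\xi^2}+O(h\|\zeta\|^2)$ and $N_2=O(h^2\|\zeta\|^2)$. Define
\begin{equation}\label{ZH}
Z=\bar W-Y(\bar U),\qquad H=-Z\,e^{(2\bar W+1/2)/h}.
\end{equation}
The function $H$ is modeled on the usual first integral at a canard point \cite{KS}. Suppose that $|\bar U|\le3/4$, $|\bar W|\le1$, $a=O(h^2)$ and $\|\zeta\|\le h$. Then
\begin{equation}\label{UZ}
\begin{split}
\bar U_\tau&=-hv(\bar U)/2-P(\bar U)Z+N_1,\\
Z_\tau&=\big(-2P(\bar U)\bar U+O(h^2)\big)Z+hG\cdot(a-a_0)+N_2-Y'(\bar U)N_1 .
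\end{split}
\end{equation}
Since $G-P=-\rho k\bar U+O(h^2)$, it follows that
\begin{equation}\label{Heq}
H_\tau=\big(-2\rho k\bar U^2+O(h^2)\big)H+e^{(2\bar W+1/2)/h}\Big(2\bar U\av{\xi^2}-hG\cdot(a-a_0)+O(h\|\zeta\|^2)\Big).
\end{equation}
These equations also hold for complex-valued solutions.

\section{Linearization about the canard}\label{s:lin}

Let
\[
K=(\log h)^2,\qquad s_0=1-hK .
\]
Thus $e^{-K}=O(h^\infty)$, while $e^{CK-c/h}$ is exponentially small. Let $(U_c,W_c)(\tau)$ be the solution on the canard with $U_c(0)=s_0/2$. The slow variable $s=-2U_c$ satisfies $s_\tau=hv$. It increases from $-s_0$ at $\tau=0$ to $s_0$ at a time $\tau_1\sim2/h$.

The linearization of \eqref{sys} about this solution is
\begin{equation}\label{lin}
\xi_\tau=\eps d\,\Delta\xi+A\xi-P\omega,\qquad \omega_\tau=d\,\Delta\omega+hB\xi+hB_1\omega .
\end{equation}
By Lemma \ref{L:canard}, $B_1=O(h^2)$ and
\begin{equation}\label{coef}
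\frac AP=s+O(h^2),\quad \frac1P=1+\frac{\rho p_1s}2+O(h^2),\quad B=1+\rho g_1s+O(h^2),\quad v=1+\frac{\rho g_1s}2+O(h^2).
\end{equation}
The remainders are holomorphic in $s$, so these expansions may be differentiated.

In the first spatial mode, prey fluctuations grow at the rate $s-\eps d$ and predator fluctuations at the rate $-d$. The two rates cross at $s_*=(\eps-1)d$. Define
\[
\Phi(s)=\int_{-1}^s\max(s'-\eps d,\,-d)\,ds',\qquad \env(\tau)=\exp\frac{\Phi(s(\tau))-\Phi(-s_0)}h .
\]
The function $\Phi$ is convex. The number $\Phi(1)$ is strictly decreasing in $d$, and equals $(1-s_*)^2/2-2d$ when $|s_*|<1$. It vanishes at
\begin{equation}\label{dstar}
d_*=(1+\sqrt\eps)^{-2},\qquad\text{where}\qquad s_*=\frac{\sqrt\eps-1}{\sqrt\eps+1}.
\end{equation}
The assumptions on $\eps$ in \eqref{par} say precisely that $d_*<1/2$ and $s_*\ne0$. From now on $d$ lies in a small neighborhood of $d_*$. Hence $-1<-2d<s_*<1$ and $s_*\ne0$.

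\begin{Lemma}\label{L:bound}
On pairs of mean zero, the evolution operator $\mathcal U$ of \eqref{lin} satisfies
\[
\|\mathcal U(\tau,\tau')\|\le Ch^{-1/2}\,\env(\tau)/\env(\tau'),\qquad 0\le\tau'\le\tau\le\tau_1 .
\]
On the kernel of $\Pi$ the bound holds with an additional factor $e^{-c(\tau-\tau')}$.
\end{Lemma}

\begin{proof}
Consider a Neumann mode with eigenvalue $\lambda\ge1$, and let $E=h(B/P)|\xi|^2+|\omega|^2$. The coupling terms cancel in the derivative of $E$, so
\[
E_\tau\le\big(2\max(s-\eps d\lambda,\,-d\lambda)+O(h)\big)E .
\]
Since $\tau_1=O(1/h)$, this gives both bounds in $L^2$. Over a unit time, $\mathcal U$ is uniformly bounded from $L^2$ to $C(\overline\Omega)$, and over shorter times it is uniformly bounded on $C(\overline\Omega)$. The bounds in the supremum norm follow.
\end{proof}

The next lemma shows that the first mode attains this bound, up to a power of $h$. This is false for equal diffusivities, where the equation is resonant at the turning point in the sense of Ackerberg and O'Malley \cite{AO}. Let $\tau_*$ be the time at which $s=s_*$, and put
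\[
\cE(\tau)=\exp\int_{\tau_*}^\tau(A-s_*+hB_1)\,d\tau'=\exp\Big(\frac{(s-s_*)^2}{2h}+O(|s-s_*|)\Big),
\]
\begin{equation}\label{M}
M=\sqrt{\frac\pi2}\,\frac{\sigma ks_*}{1-s_*^2}\,h^{3/2}\,\cE(\tau_1)\,e^{-d\tau_1}.
\end{equation}
Note that $|M|\asymp h^{3/2}\env(\tau_1)$.

\begin{Lemma}\label{L:mode}
Let $(\xi,\omega)$ solve \eqref{lin} with bounded initial data $(\xi_0,\omega_0)$ of mean zero, and let $\varphi=\Pi\omega_0$.
\begin{itemize}
\item[(i)] For $s$ in compact subsets of $(-1,s_*)$, we have $\xi=e^{-d\tau}\big(-\varphi/(1+s_*)+o(1)\big)$ and $\omega=O(e^{-d\tau})$.
\item[(ii)] At the time $\tau_1$, we have $\Pi\xi=M(\varphi+o(1))$ and $\Pi\omega=O(hM)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Lemma \ref{L:bound} we may assume that the data lie in the range of $\Pi$. Write $(\xi,\omega)=e^{-d\tau}(\hat\xi,\hat\omega)$ and $y=(A-s_*)\hat\xi/P-\hat\omega$. Then
\[
\hat\xi_\tau=Py,\qquad y_\tau=(A-s_*+hB_1)y+hR\,\hat\xi,
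\]
where, by \eqref{coef},
\[
R=v\,\frac d{ds}\Big(\frac{A-s_*}P\Big)-B-B_1\frac{A-s_*}P=-\frac\rho2(g_1s+p_1s_*)+O(h^2).
\]
In particular $hR=O(h^2)$, and $R=-\sigma hks_*/2+O(h^2)$ at $s=s_*$. Variation of constants gives
\begin{equation}\label{voc}
\frac{y(\tau)}{\cE(\tau)}=\frac{y(0)}{\cE(0)}+\int_0^\tau\frac{hR\,\hat\xi}{\cE}\,d\tau',\qquad y(0)=-(1+s_*)\xi_0-\omega_0+o(1).
\end{equation}

Let $\tau\le\tau_*$. Then $\cE(\tau)\int_0^\tau\cE^{-1}=O(h^{-1/2})$, so
\[
y(\tau)=y(0)\cE(\tau)/\cE(0)+O(h^{3/2})\sup|\hat\xi| .
\]
The last term contributes only $O(h^{1/2})\sup|\hat\xi|$ to $\hat\xi$, so $\hat\xi$ is bounded. The ratio $\cE(\tau)/\cE(0)$ is at most $Ce^{-c\tau}$ and tends to $e^{-(1+s_*)\tau}$ for fixed $\tau$. Therefore
\[
\hat\xi(\tau)=\xi_0+\frac{y(0)}{1+s_*}+o(1)=-\frac{\varphi}{1+s_*}+o(1),\qquad K\le\tau\le\tau_* .
\]
Since $\hat\omega=(A-s_*)\hat\xi/P-y$ is bounded, this proves (i).

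Now let $\tau\ge\tau_*$, and let $m$ be the supremum of $|y/\cE|$ over $[\tau_*,\tau_1]$. Since $\int_{\tau_*}^\tau\cE\le Ch^{-1/2}\cE(\tau)$, we have
\[
|\hat\xi(\tau)-\hat\xi(\tau_*)|\le Ch^{-1/2}m\,\cE(\tau).
\]
By \eqref{voc}, $m\le Ch^{3/2}+Ch^{1/2}m$. Thus $m=O(h^{3/2})$, and the difference $\hat\xi(\tau)-\hat\xi(\tau_*)$ contributes $O(h^2)$ to \eqref{voc}. For $s\ge s_*+c$, Laplace's method then gives
\[
\frac y\cE=\frac{\sigma hks_*}2\sqrt{2\pi h}\,\Big(\frac\varphi{1+s_*}+o(1)\Big).
\]
We integrate $\hat\xi_\tau=Py$ and use $\int_{\tau_*}^{\tau_1}\cE\sim\cE(\tau_1)/(1-s_*)$. This is the formula for $\xi$ in (ii). Finally, $\hat\omega_\tau=hB\hat\xi+hB_1\hat\omega$ and $\int_{\tau_*}^{\tau_1}(\tau_1-\tau)\cE\,d\tau\le C\cE(\tau_1)$. Hence $\hat\omega(\tau_1)=O(h^{5/2}\cE(\tau_1))$, which is the bound for $\omega$.
\end{proof}

We can now choose the size of the habitat. Let
\[
q=1-(1+\eps)d,\qquad I=\frac14\int_\R\sech^2(\tau/2)\,e^{-s_*\tau}\,d\tau>0 .
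\]
The quantity $hIMe^{q(K+1)}$ is continuous in $d$, and $h$ times the logarithm of its modulus tends to $\Phi(1)$. By the intermediate value theorem there is $d=d(h)\to d_*$ such that
\begin{equation}\label{norm}
hIMe^{q(K+1)}=\operatorname{sign}(\eps-1).
\end{equation}
We fix this value of $d$. Then $|\log|M||\le CK$, and $\env\le e^{CK}$ on $[0,\tau_1]$ by the convexity of $\Phi$. Also,
\begin{equation}\label{q}
q\to\frac{2\sqrt\eps}{(1+\sqrt\eps)^2}\in\Big(0,\frac12\Big).
\end{equation}

\section{Formulation of the main result}\label{s:form}

We first say what we mean by a strange attractor.

\begin{Definition}\label{D:srb}
An ergodic invariant probability measure $\mathfrak m$ of \eqref{pde}, with compact support, is an \emph{observable SRB measure} if the following hold.
\begin{itemize}
\item[(i)] It is the suspension of an SRB measure with a positive Lyapunov exponent, for an iterate of a Poincar\'e map restricted to a locally invariant, normally attracting surface.
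\item[(ii)] There are an open set $\mathcal O$ of initial data, a $C^1$ submersion $\pi:\mathcal O\to\R^2$, and a set $\mathcal B\subset\pi(\mathcal O)$ of positive area with the following property. Along every solution starting in $\pi^{-1}(\mathcal B)$, the time average of each bounded continuous function converges to its $\mathfrak m$-integral.
\end{itemize}
\end{Definition}

Condition (ii) replaces the requirement of a basin of positive volume, which has no meaning in a function space.

\begin{Theorem}\label{T:main}
Assume \eqref{par}, and let $\Omega\subset\R^n$ be a bounded, connected, smooth domain. There are $\delta_0,c,C>0$ such that for every $0<\delta<\delta_0$ there are a size $L\in[c\delta^{1/3},C\delta^{1/3}]$ and an interval $\mathcal A\subset(u_*-C\delta,u_*)$ with the following properties.
\begin{itemize}
\item[(a)] For some $\alpha\in\mathcal A$, the system \eqref{pde} has a compact invariant set of positive solutions with positive topological entropy. On this set an iterate of a Poincar\'e map factors onto the full shift on two symbols. The same holds for all nearby values of $(\alpha,\beta,\eta,\delta,\eps,L)$.
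\item[(b)] If the first nonzero Neumann eigenvalue of $\Omega$ is simple, then \eqref{pde} has an observable SRB measure for all $\alpha$ in a subset of $\mathcal A$ of positive Lebesgue measure.
\item[(c)] The solutions in the invariant set in {\rm(a)}, and those starting in $\pi^{-1}(\mathcal B)$ in {\rm(b)}, are never constant in space. For all $t\ge0$ they satisfy
\[
\|u-\alpha\|\le C\delta^{1/3},\qquad\|w-\Gamma(\alpha)\|\le C\delta^{2/3}.
\]
In contrast, for every $\alpha\in\mathcal A$, all nonstationary positive solutions of \eqref{ode} converge to a periodic orbit on which $\min u\le e^{-c/\delta}$.
\end{itemize}
\end{Theorem}

In one dimension the restriction on the size of the habitat can be removed from (a).

\begin{Corollary}\label{C:line}
For a nonempty open set of parameters $(\alpha,\beta,\eta,\delta,\eps)$, the system \eqref{pde} has a compact invariant set of positive topological entropy on every sufficiently long interval, and on the whole line.
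\end{Corollary}

\begin{proof}
By (a), there is such a set on $(0,L)$ for all $L$ in an open interval $(L_1,L_2)$, and for an open set of the other parameters. Even reflection carries it to $(0,jL)$ for every $j\in\mathbb N$, and to $\R$. The union of the intervals $(jL_1,jL_2)$ contains a half-line.
\end{proof}

The mechanism behind the theorem is as follows. The mean travels along the canard from $\bar U\approx1/2$ to $\bar U\approx-1/2$ and then jumps back. The value of $H$ determines where it jumps: the smaller $H>0$ is, the longer it follows the repelling branch. We take $a$ slightly above $a_0$. By \eqref{Heq} this lowers $H$ on every turn, until a homogeneous solution leaves the canard on the wrong side and the prey crashes. A spatial fluctuation raises $H$. In turn, the fluctuation is amplified more strongly when $H$ is small.

To make this precise, let
\[
J(s)=e^{-\sigma k(1-s^3)/6},\qquad \mu=J(-1)=e^{-\sigma k/3},\qquad \cG(\tau)=e^{(2W_c+1/2)/h}\asymp e^{(1-s^2)/(2h)},
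\]
and define scales $\gamma,\kappa>0$ by
\begin{equation}\label{gk}
\gamma^{-2}=\frac{2d\,J(-2d)}{(1+s_*)^2}\int_0^{\tau_1}\cG\,e^{-2d\tau}\,d\tau,\qquad \kappa^{-1}=hJ(0)\int_0^{\tau_1}\cG\,d\tau .
\end{equation}
The two integrals concentrate at $s=-2d$ and $s=0$, respectively. Hence $h\log\gamma\to-(1-2d_*)^2/4$ and $h\log\kappa\to-1/2$, and both scales are exponentially small. We set
\[
a=a_0+\kappa\nu .
\]
Our Poincar\'e section is $\Sigma=\{\bar U=s_0/2,\ |Z|\le h^2\}$, with coordinates $H_0=H$ and $\zeta_0=(\xi_0,\omega_0)=\zeta/\gamma$. For small $h$ these coordinates cover any given bounded set. On such a set $\bar U_\tau\sim-h/2$, so the flow is transverse to $\Sigma$.

\begin{Proposition}\label{P:map}
Put $\varphi=\Pi\omega_0$ and $H_+=\mu H_0+\av{\varphi^2}-\nu$. Let $R_0>0$. For small $h$, every solution that starts on $\Sigma$ with
\[
|H_0|,\ \|\zeta_0\|,\ |\nu|\le R_0,\qquad H_+\ge1/R_0,
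\]
returns to $\Sigma$ at a time $\tau_1+2K+O(1)$, and satisfies $|U|,|W|\le1$ until then. As $h\to0$, the return map $\cR$ converges uniformly, with all derivatives in $(H_0,\zeta_0,\nu)$, to
\begin{equation}\label{limit}
(H_0,\zeta_0)\longmapsto\Big(H_+,\ \Big(-\frac{\varphi_+}{1+s_*},\,\varphi_+\Big)\Big),\qquad \varphi_+=\operatorname{sign}(\eps-1)\,H_+^{-q}\,\varphi .
\end{equation}
In \eqref{limit}, $s_*$ and $q$ have the limiting values given in \eqref{dstar} and \eqref{q}.
\end{Proposition}

We will prove uniform convergence for complex data with
\begin{equation}\label{complex}
|H_0|,\ \|\zeta_0\|,\ |\nu|<R_0,\qquad |H_+|>1/R_0,\qquad|\arg H_+|<1/2,
\end{equation}
for every $R_0$. Here $\av{\varphi^2}$ is taken without complex conjugation. The maps involved are holomorphic, so Cauchy's estimates then give the convergence of the derivatives.

\section{The slow passage}\label{s:slow}

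\begin{Lemma}\label{L:slow}
For bounded complex $(H_0,\zeta_0,\nu)$, the solution exists on $[0,\tau_1]$. On this interval $\zeta$ is exponentially small and $(\bar U,\bar W)=(U_c,W_c)+O(h^\infty)$. At the time $\tau_1$,
\[
H=H_++o(1),\qquad \Pi\xi=\gamma M(\varphi+o(1)),\qquad \Pi\omega=O(\gamma hM),\qquad (1-\Pi)\zeta=\gamma\,O(e^{-c/h}).
\]
\end{Lemma}

\begin{proof}
Consider the largest interval $[0,\bar\tau]\subset[0,\tau_1]$ on which
\begin{equation}\label{boot}
|H|\le h^{-1},\qquad |\bar U-U_c|+|\bar W-W_c|\le h^3,\qquad \|\zeta\|\le h^{-1}\gamma\,\env .
\end{equation}
We will improve all three bounds, which shows that $\bar\tau=\tau_1$.

On this interval $\zeta$ is exponentially small, because $\env\le e^{CK}$. Also,
\[
e^{(2\bar W+1/2)/h}=(1+O(h^2))\,\cG\ge ce^{K},
\]
so $Z=O(h^\infty)$. The first equation in \eqref{UZ} and Gronwall's inequality give $\bar U-U_c=O(h^\infty)$. Therefore also $\bar W-W_c=O(h^\infty)$.

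The equation for $\zeta$ differs from \eqref{lin} by two terms. One is linear, with a spatially constant coefficient matrix of size $O(h^\infty)$. The other is $O(\|\zeta\|^2)$. Duhamel's formula and Lemma \ref{L:bound} give
\begin{equation}\label{zeta}
\zeta(\tau)=\gamma\,\mathcal U(\tau,0)\zeta_0+O(h^\infty)\,\gamma\,\env(\tau).
\end{equation}
This improves the third bound in \eqref{boot}.

Next we integrate \eqref{Heq}. Its integrating factor from $\tau'$ to $\tau$ is $(1+o(1))J(s(\tau'))/J(s(\tau))$. By \eqref{gk}, the term with $a-a_0$ makes a bounded contribution, which equals $-\nu+o(1)$ at the time $\tau_1$.

The terms quadratic in $\zeta$ are bounded by $Ch^{-2}\gamma^2\exp\big((\chi(s)-2\Phi(-s_0))/h\big)$, where
\[
\chi(s)=2\Phi(s)+(1-s^2)/2 .
\]
On $[-1,s_*]$ we have $\chi'=-2d-s$, so $\chi$ has a strict maximum $(1-2d)^2/2$ at $s=-2d$. On $[s_*,1]$ the function $\chi$ is convex, and $\chi(1)=2\Phi(1)\to0$. Thus $s=-2d$ is the unique global maximum point. By the definition of $\gamma$, the contribution from outside a small neighborhood of this point is exponentially small.

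Inside that neighborhood, \eqref{zeta} and Lemma \ref{L:mode}(i) give $\|\zeta\|=O(\gamma e^{-d\tau})$ and
\[
2\bar U\av{\xi^2}=-s\,\gamma^2e^{-2d\tau}\Big(\frac{\av{\varphi^2}}{(1+s_*)^2}+o(1)\Big).
\]
By \eqref{gk}, the quadratic terms therefore make a bounded contribution, which equals $\av{\varphi^2}+o(1)$ at the time $\tau_1$. So $H$ is bounded, $\bar\tau=\tau_1$, and $H(\tau_1)=\mu H_0+\av{\varphi^2}-\nu+o(1)$.

The statements about $\Pi\zeta$ follow from \eqref{zeta} and Lemma \ref{L:mode}(ii), since $\env(\tau_1)\asymp h^{-3/2}|M|$. Finally, a spatially constant matrix commutes with $\Pi$. Hence $(1-\Pi)\zeta$ is forced only by the quadratic term, and the second bound of Lemma \ref{L:bound} gives the last statement.
\end{proof}

\section{The fast jump}\label{s:jump}

\begin{proof}[Proof of Proposition \ref{P:map}]
Take data satisfying \eqref{complex}. We shift time so that the slow passage ends at $\tau=-K$. By Lemma \ref{L:slow} and \eqref{ZH},
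\[
\bar U(-K)=-s_0/2+O(h^\infty),\qquad Z(-K)=-e^{-K-\theta},\qquad \theta=1-\log H_++o(1).
\]
Here $\theta$ is bounded and $|\operatorname{Im}\theta|<1$.

We continue the solution to the time $K+T$, where $T$ ranges over a large fixed complex disc. The time path is real up to $K-K_0$ and then runs straight to $K+T$. The constant $K_0$ is so large that the last segment lies in the sector of analyticity of the semigroup.

As long as $|\bar U|\le3/4$ and $|\bar W|\le1$, Gronwall's inequality gives $\|\zeta\|\le\gamma e^{CK}$. Hence the forcing terms in \eqref{UZ} are exponentially small.

\emph{The mean.} We compare it with the solution of the layer problem
\[
U_0=\tfrac12\tanh\frac{\tau-\theta}2,\qquad Z_0=-\tfrac14\sech^2\frac{\tau-\theta}2,
\]
which satisfies $U_0'=-Z_0$ and $Z_0'=-2U_0Z_0$. Write $\bar U=U_0+x$ and $Z=Z_0e^y$. Initially $x$ and $y$ are $O(hK)$. While they are small, \eqref{UZ} gives
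\[
x_\tau=-Z_0(e^y-1)+O(h),\qquad y_\tau=-2x+O(h).
\]
Consequently,
\[
|y(\tau)|\le ChK^2+C\int_{-K}^\tau|\tau-\tau'|\,|Z_0(\tau')|\,|y(\tau')|\,|d\tau'| .
\]
We have $|Z_0(\tau)|\le Ce^{-|\tau|}$. So Gronwall's inequality, applied to $|y|/(1+\max(\operatorname{Re}\tau,0))$, yields
\begin{equation}\label{xy}
x=O(hK^2),\qquad y=O(hK^3).
\end{equation}
In particular, $|\bar U|\le1/2+o(1)$ and $\bar W=-1/4+O(hK)$ on the whole path. By \eqref{Heq}, $H$ changes only by $o(1)$.

Next, $\bar W_\tau=hU_0+O(h^2K^2)$, so
\[
\bar W(K+T)-\bar W(-K)=h\big(T/2-\theta+o(1)\big).
\]
At both ends $Z=O(h^\infty)$, and therefore $\bar W=-\bar U^2+h/2+O(h^2)$ there. It follows that
\[
\frac{\bar U(K+T)-s_0/2}h=\theta-\frac T2+o(1).
\]
By Rouch\'e's theorem the left side has exactly one zero, $T=2\theta+o(1)$. This zero is holomorphic in the data and real for real data. It defines the return to $\Sigma$, and the new value of $H$ is $H_++o(1)$.

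\emph{The fluctuation.} The quadratic terms change $\zeta$ by $O(\gamma^2e^{CK})$, and $(1-\Pi)\zeta$ grows by a factor of at most $e^{CK}$. Both effects are exponentially small relative to $\gamma$. It remains to solve the linear equation for $\Pi\zeta$ along the mean. Let
\[
\psi(\tau)=-Z_0(\tau)e^{-s_*(\tau-\theta)},\qquad \varpi(\tau)=\min\big(e^{(1-s_*)\operatorname{Re}\tau},1\big),
\]
and write
\begin{equation}\label{hat}
\Pi\zeta=\frac{\gamma M}{\psi(-K)}\,e^{-d(\tau+K)}\,(\hat\xi,\hat\omega).
\end{equation}
By \eqref{xy},
\[
\hat\xi_\tau=\big(-2U_0-s_*+O(hK^2)\big)\hat\xi-(1+O(h))\hat\omega,\qquad \hat\omega_\tau=h(1+O(h))\hat\xi+O(h^3)\hat\omega .
\]
By Lemma \ref{L:slow}, the initial values are $\hat\xi(-K)=\psi(-K)(\varphi+o(1))$ and $\hat\omega(-K)=O(h\varpi(-K))$.

We have $\psi'=(-2U_0-s_*)\psi$. Since $|s_*|<1$, we also have $|\psi(\tau)/\psi(\tau')|\le C\varpi(\tau)/\varpi(\tau')$ whenever $\tau'$ precedes $\tau$ on the path. Let $m=\sup|\hat\xi|/\varpi$. The second equation gives $|\hat\omega|\le ChK(1+m)\varpi$. The first then gives
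\[
\hat\xi=\psi\cdot(\varphi+o(1))+O\big(hK^3(1+m)\big)\varpi .
\]
So $m$ is bounded. Since $\int_\R\psi=I$, we obtain
\[
\hat\omega=h(I\varphi+o(1))\qquad\text{for }\operatorname{Re}\tau\ge K/2 .
\]
On this part of the path $-2U_0-s_*=-(1+s_*)+o(1)$, and $\hat\xi(K/2)=O(1)$. Hence $\hat\xi=-h(I\varphi+o(1))/(1+s_*)$ at the endpoint.

Finally, $\psi(-K)\sim e^{-(1-s_*)(K+\theta)}$, $T=2\theta+o(1)$, and $1-s_*-2d=q$. So at the return time \eqref{hat} and \eqref{norm} give
\[
\Pi\omega/\gamma=hIM\,e^{q(K+\theta)}(\varphi+o(1))=\operatorname{sign}(\eps-1)\,H_+^{-q}\varphi+o(1).
\]
The same computation gives $\Pi\xi/\gamma$ as in \eqref{limit}.
\end{proof}

\section{The limiting map}\label{s:limit}

In terms of $H$ and $S=\av{\varphi^2}$, the map \eqref{limit} induces the planar map
\begin{equation}\label{planar}
(H,S)\longmapsto\big(H_+,\ SH_+^{-2q}\big),\qquad H_+=\mu H+S-\nu>0 .
\end{equation}
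Here $0<2q<1$, and $q$ depends only on $\eps$. For $\mu>0$ this map is injective, and its Jacobian in the coordinates $(H,\log S)$ equals $\mu$. We rescale an iterate near a superstable orbit, in the manner familiar from homoclinic bifurcations \cite{PT}.

\begin{Lemma}\label{L:ren}
For every $b>0$ there are $\mu\in(0,1)$, an even integer $N$, constants $D\ne0$, $\iota>0$, $X_c>0$, and an analytic function $\nu(r)>0$ with $\nu'\ne0$ on $[-4,0]$, such that the following holds. In the coordinates
\[
x=D\big(\log(S/\nu)-X_c\big),\qquad y=\iota H,
\]
the $N$-th iterate of \eqref{planar} with $\nu=\nu(r)$ is an orientation-preserving embedding $F_r$ of $Q=[-5,5]^2$, and
\[
\|F_r(x,y)-(x^2+r,0)\|_{C^2(Q\times[-4,0])}<b .
\]
\end{Lemma}

\begin{proof}
First let $\mu=0$. In the variable $X=\log(S/\nu)>0$ the map is
\[
g(X)=X-2q\log(e^X-1)-2q\log\nu .
\]
It has a nondegenerate minimum at $X_c=-\log(1-2q)$. On $(X_c,\infty)$ its derivative is increasing and lies in $(0,1-2q)$. We use the critical value $\ell=g(X_c)$, which is an affine function of $\log\nu$, as the parameter, and write $g_\ell$.

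For $0\le\ell\le X_c/2$, let $X_0=X_c$, and let $X_{j+1}(\ell)>X_c$ be the preimage of $X_j(\ell)$. Then $X_{j+1}-X_c\ge(X_j-\ell)/(1-2q)$, so $X_j-X_c\ge c(1-2q)^{-j}$ for $j\ge1$. On the other hand, $g_\ell(\ell)=2q\log(1/\ell)+O(1)$.

By the intermediate value theorem, for large $j$ there is $\ell_j\in(0,X_c/2)$ with $g_{\ell_j}(\ell_j)=X_{j-1}(\ell_j)$. Thus $g^j_{\ell_j}(\ell_j)=X_c$. With $\Lambda=(g_{\ell_j}^j)'(\ell_j)$ we have
\begin{equation}\label{super}
\log(1/\ell_j)\ge c(1-2q)^{-j},\qquad|\Lambda|\ge c^j/\ell_j .
\end{equation}

Consider $g_\ell^j(X)$ on the complex bidisc $|X-\ell_j|,\,|\ell-\ell_j|<c\ell_j$, with $c$ small. The first iterate moves by $O(c)$. The later iterates stay in a complex neighborhood of $[X_c,\infty)$ on which $|g'|\le1-q$. Hence $g^j_\ell(X)$ is holomorphic on the bidisc and within distance $1$ of $X_c$. Its second derivatives near the center are therefore $O(\ell_j^{-2})$. Its $\ell$-derivative at the center is $O(1)$, by the contraction just noted.

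Put $D=\Lambda g''(X_c)/2$, $X=X_c+x/D$ and $\ell=\ell_j+r/(D\Lambda)$. For bounded complex $x$ and $r$,
\[
g_\ell(X)=\ell_j+\frac{x^2+r}{D\Lambda}+O(|\Lambda|^{-3}).
\]
Therefore
\[
D\big(g_\ell^{j+1}(X)-X_c\big)=x^2+r+O\big(|\Lambda|^{-1}+\ell_j^{-2}|\Lambda|^{-3}\big).
\]
By \eqref{super} the error tends to $0$ as $j\to\infty$, and by Cauchy's estimates so do its derivatives. We fix a large odd $j$ and let $N=j+1$.

For $\mu=0$, the value of $H$ after $N$ steps is a smooth function of $(x,r)$ alone. We choose $\iota$ so small that $\iota$ times this function is small in $C^2$. Finally, we take $\mu>0$ small enough. The iterate depends smoothly on $\mu$ on the compact set $Q\times[-4,0]$, so the estimate persists.
\end{proof}

\section{Chaotic dynamics}\label{s:chaos}

\subsection{Goals and strategy}
We now transfer the dynamics of the quadratic family to \eqref{pde}. The constants are chosen in the following order. First we fix a small absolute constant $b\le1/10$. Lemma \ref{L:ren} then gives $\mu$, and we take $\sigma=3\log(1/\mu)/k$. Last, we let $\delta\to0$.

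By \eqref{scale}, $\delta$ determines $h\asymp\delta^{1/3}$, and \eqref{norm} determines $L\asymp\delta^{1/3}$. We put
\[
\mathcal A=\{u_*-\rho\,(a_0+\kappa\nu(r)):\ -4\le r\le0\}.
\]
By Lemma \ref{L:canard}, $\mathcal A\subset(u_*-C\delta,u_*)$.

On $\Sigma$ we write $\zeta_0=(-\varphi/(1+s_*),\varphi)+\zeta^\perp$. Let $\mathcal N$ be the set where $(x,y)\in Q$ and $\|\zeta^\perp\|\le1$. By Proposition \ref{P:map}, $\cR^N$ is defined on $\mathcal N$ for small $h$. Its $(x,y,\zeta^\perp)$-components converge, with all derivatives, to
\begin{equation}\label{conv}
\big(F_r(x,y),\,0\big).
\end{equation}

\subsection{The horseshoe}
We use the crossing argument for topological horseshoes \cite{KY}. Let $r=-3$ and $\mathcal N_\pm=\mathcal N\cap\{1/2\le\pm x\le5/2\}$. By \eqref{conv}, the image of $\mathcal N_\pm$ under $\cR^N$ has $|y|<1$ and $\|\zeta^\perp\|<1$. The face $|x|=1/2$ is mapped into $\{x<-5/2\}$, and the face $|x|=5/2$ into $\{x>5/2\}$.

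So the image of any path that joins the two faces within $\mathcal N_\pm$ contains such a path in $\mathcal N_+$ and another in $\mathcal N_-$. By nested intervals, every sequence of signs is the itinerary of a forward orbit.

By parabolic smoothing, $\cR^N$ is a compact map. Hence the points with a two-sided orbit in $\mathcal N_+\cup\mathcal N_-$ form a compact invariant set. Taking limits of orbits with longer and longer pasts shows that this set realizes every itinerary. It therefore factors onto the full shift. The return times are bounded and the crossings of $\Sigma$ are transverse, so the semiflow has positive topological entropy on the orbit of this set.

We have used only finitely many strict inequalities for $\cR^N$, each with a uniform margin. Keep $\Sigma$ and its coordinates fixed. Then $\cR^N$ depends continuously on all six parameters, uniformly on $\mathcal N$, and so the inequalities persist. This proves (a).

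\subsection{The strange attractor}
We use the following theorem, which extends the work of Benedicks and Carleson \cite{BC}.

\begin{Theorem}[Berger {\cite[Main Theorem]{Berger}}]\label{T:Berger}
There is $b_0>0$ with the following property. Let $\mathsf B:\R^3\to\R^2$ have $C^2$-norm less than $b_0$. Then for a set of $r$ near $-2$ of positive Lebesgue measure, the map $(x,y)\mapsto(x^2+r,0)+\mathsf B(x,y,r)$ has an ergodic hyperbolic SRB measure whose basin has positive area.
\end{Theorem}

Assume that the first eigenvalue is simple. Then $\varphi$ is determined by $S$ up to sign, and $\cR^N$ preserves the sign because $N$ is even. We fix one sign, so that $\mathbf x=(x,y)$ and $\zeta^\perp$ are coordinates on $\mathcal N$.

\emph{Reduction to a surface.} By the disc theorem and isotopy extension \cite{Hirsch}, $F_r$ extends to a smooth family of diffeomorphisms of $\R^2$, equal to the identity outside a compact set. We cut off the difference between $\cR^N$ and \eqref{conv} in the variable $\mathbf x$, leaving it unchanged for $\mathbf x\in[-4,4]^2$. This gives a map $\mathcal F$ on $\R^2\times\{\|\zeta^\perp\|\le1\}$ which tends to $(F_r,0)$ in $C^5$ as $h\to0$, jointly in all variables and in $r$.

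The graph transform \cite{HPS} maps a small ball in $C^{3,1}$ of functions $\zeta^\perp=\Psi(\mathbf x,r)$ into itself, and is a contraction in the supremum norm. Its fixed point is an invariant graph, and $\Psi\to0$ in $C^3$. On this graph $\mathcal F$ induces a family of planar diffeomorphisms $f_r$, and $f_r\to F_r$ in $C^2$ jointly in $(\mathbf x,r)$.

\emph{Asymptotic phase.} Use $e=\zeta^\perp-\Psi$ as the normal coordinate. Then
\[
\mathcal F(\mathbf x,e)=(f_r(\mathbf x),0)+\mathcal P(\mathbf x,e),\qquad\mathcal P(\mathbf x,0)=0,\qquad\vartheta:=\|\mathcal P\|_{C^2}\to0 .
\]
Along an orbit $(\mathbf x_j,e_j)$, the vector $e_j$ and its derivative with respect to the initial point are $O((C\vartheta)^j)$. The first two derivatives of $f_r^{-j}$ are $O(C^j)$. Hence consecutive terms of the sequence $f_r^{-j}(\mathbf x_j)$ differ by $O((C\vartheta)^{j+1})$ in $C^1$.

The limit $\pi(\mathbf x_0,e_0)$ of this sequence is $C^1$-close to $\mathbf x_0$, so $\pi$ is a submersion. It is the identity on the graph, and $\pi\circ\mathcal F=f_r\circ\pi$. Thus every orbit approaches, exponentially fast, the orbit of its projection on the graph.

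\emph{The measure.} Let $\mathsf B=f_r-(x^2+r,0)$ on $[-4,4]^2\times[-4,0]$. We extend $\mathsf B$ to $\R^3$ by composing, in each variable, with a fixed diffeomorphism of $\R$ onto the interior of the corresponding interval. We take these diffeomorphisms to have bounded derivatives, and to be the identity on $[-3,3]$ for $x,y$ and on $[-3,-1]$ for $r$. If $b$ was chosen small enough, Theorem \ref{T:Berger} applies.

For $r$ near $-2$, orbits with $|x|>5/2$ escape to infinity. On the strip $|x|<3$ the extended map is a local diffeomorphism with image in $|y|<1$. So the support of the SRB measure lies in $[-5/2,5/2]\times[-1,1]$. So does a forward invariant subset $\mathcal B$ of its basin, of positive area.

Orbits of $\mathcal F$ that start in $\pi^{-1}(\mathcal B)$ stay close to this rectangle. They are affected by neither the extension nor the cutoff, and so they are orbits of $\cR^N$. The return time is continuous. Hence the time averages along the corresponding solutions converge to the suspension $\mathfrak m$ of the SRB measure.

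Finally, by transversality, the $N$-th return to $\Sigma$ is a $C^1$ map on a neighborhood, in the full phase space, of the graph over $(-3,3)\times(-2,2)$. The formula $f_r^{-1}\circ\pi\circ\cR^N$ extends $\pi$ to a submersion on such a neighborhood $\mathcal O$. Since $\alpha$ is an analytic function of $r$ with nonzero derivative, this proves (b).

\subsection{Comparison with the well-mixed model}
The chaotic solutions satisfy $|U|,|W|\le1$, which gives the bounds in (c) and shows that they are positive. They have $\varphi\ne0$ at every return, so they are never constant in space.

It remains to study \eqref{ode} for $\alpha\in\mathcal A$. It has the form $\delta u_t=p(u)(\Gamma(u)-w)$, $w_t=wg(u)$, with $g(u)=(u-\alpha)/(\eta+u)$. Its coexistence state is unstable. Kuang and Freedman \cite{KF} proved that such a system has a unique limit cycle, attracting all nonstationary positive solutions, provided that $p\Gamma'/g$ is nonincreasing on $[0,\alpha)$ and on $(\alpha,\beta]$.

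The function $\tilde p(u)=p(u)(\eta+u)$ is increasing, and
\[
\Big(\frac{p\Gamma'}g\Big)'=-2\,\frac{\tilde p'(u)(u-u_*)(u-\alpha)+\tilde p(u)(u_*-\alpha)}{(u-\alpha)^2}.
\]
The first term of the numerator is negative only for $\alpha<u<u_*$, and there it is $O((u_*-\alpha)^2)$. So the condition holds for small $\delta$.

Consider the homogeneous solution that starts on $\Sigma$ with $H_0=2\nu/\mu$. By Proposition \ref{P:map} it returns with $H=\nu+o(1)<H_0$, that is, at a larger value of $W$. It therefore spirals outward and lies inside the limit cycle. It suffices to show that $u$ falls below $e^{-c/\delta}$ along this solution.

By Lemma \ref{L:slow}, its second slow passage ends with $H=(\mu-1)\nu+o(1)<0$. Thus $Z\asymp e^{-K}$ is positive there. While $U\ge-2/3$, the equations \eqref{UZ} give $Z_\tau\ge cZ$ and $U_\tau\le-Z/2$. So $U$ reaches $-2/3$ within a time $O(K)$, with $W=-1/4+o(1)$.

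Fix $u_1>0$ so small that $\Gamma\le(\beta+w_*)/2$ on $[0,u_1]$. As long as $u\ge u_1$ and $w\ge w_*-\rho^2/3$, we have
\[
\delta u_t\le-c(u-u_*)^2,\qquad|dw/du|\le C\delta/|u-u_*| .
\]
Hence $w$ loses only $O(\delta|\log\rho|)=o(\rho^2)$ before $u$ reaches $u_1$. After that, $w$ stays above $(\beta+3w_*)/4$ for a time bounded below independently of $\delta$. During this time $u_t\le-cu/\delta$. This proves (c) and completes the proof of Theorem \ref{T:main}.

\medskip
\noindent{\bf Conclusion.} The homogeneous, autonomous system \eqref{pde} has observable chaos, and the chaotic solutions avoid the crashes that are inevitable in the well-mixed model. The theorem has limits that should be kept in mind. As is usual with canards, the interval $\mathcal A$ is exponentially short in $\delta^{-1/3}$. The spatial variation of the chaotic solutions is exponentially small as well, so the chaos is seen mainly in the amplitudes and periods of the mean densities. The proof does not cover $\eps=1$, where $M$ vanishes. Nor does it cover $\eps\le3-2\sqrt2$, where the feedback point $s=-2d$ leaves the canard. We have not shown that an invasion front selects these attractors, or that the entropy grows in proportion to the size of the habitat.

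\end{document}
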